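# Nearly all crossings may need Reidemeister move 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hagge and Yazinski found a spherical curve that cannot be simplified by Reidemeister moves 1 and 3. Ito and Takimura measured this failure by the RII number. It is at most $n/2$ for a curve with $n$ crossings, and their examples reach $n/16$. We prove that the maximum is $n/2-O(n^{0.97})$, even among prime curves. The constant $1/2$ persists if $o(n)$ crossing-increasing 2-moves are allowed. We also prove that all but an exponentially small fraction of curves need linearly many 2-moves, with no restriction on the moves used.

## 1. Introduction

A *curve* is a generic immersion of an oriented circle in $S^2$, up to isotopy. It is *prime* if its underlying 4-regular graph is 4-edge-connected. We call the Reidemeister moves without over/under information 1-moves, 2-moves and 3-moves. A 1- or 2-move is *increasing* or *decreasing* according to its effect on the number of crossings. A *simplification* is a sequence of moves ending at an embedded circle.

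Every curve has a simplification with no increasing moves. This goes back to Steinitz; see [2] and [7, Fact 1]. Following Ito and Takimura [7], let $\mathrm{RII}(C)$ be the least number of decreasing 2-moves in a simplification of $C$ that uses no increasing 2-move. Arbitrary 1-moves and 3-moves are allowed. Let $\rho(C)$ be the least total number of 2-moves in an unrestricted simplification. If $C$ has $n$ crossings, then
$$\rho(C)\le \mathrm{RII}(C)\le n/2. \tag{1}$$

### Previous results

Östlund [8] conjectured that 1-moves and 3-moves always suffice, so that these numbers would vanish.

* Hagge and Yazinski [4] gave a counterexample with 16 crossings.
* Ito and Takimura [6] gave one with 15 crossings, and infinite families of counterexamples.
* Ito and Takimura [7] proved that $\mathrm{RII}(P(m,l))=m$ for certain curves $P(m,l)$ with $4ml$ crossings, where $m\ge1$ and $l\ge4$.

The last result gives $\mathrm{RII}=n/16$, the best lower bound I know of in the literature. I know of no earlier result showing that $\rho$ is unbounded, or treating typical curves.

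### New results

Our main theorem says that the upper bound in (1) is asymptotically sharp. Put
$$\theta=\frac{\log 13}{\log(169/12)}=0.9697\ldots$$

**Theorem 1.** For every $n\ge3$ there is a prime curve $C$ with $n$ crossings such that
$$\mathrm{RII}(C)\ge \frac n2-4n^{\theta}.$$
Hence the maximum RII number of an $n$-crossing curve is $(\frac12-o(1))n$.

For these curves, all but $o(n)$ of the original crossings must be removed by 2-moves. The phenomenon survives a limited supply of increasing 2-moves.

**Theorem 2.** For every $\varepsilon>0$ there is $\delta>0$ with the following property. For all large $n$ there is a prime curve with $n$ crossings such that every simplification with at most $\delta n$ increasing 2-moves has at least $(\frac12-\varepsilon)n$ decreasing 2-moves.

Finally, Östlund's conjecture fails for almost every curve, by a linear margin.

**Theorem 3.** There is $c>0$ such that, for all large $n$, a uniformly random curve $C$ with $n$ crossings satisfies $\rho(C)\ge cn$ with probability at least $1-e^{-cn}$. The same holds for a uniformly random prime curve.

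By (1), the linear order in Theorem 3 is optimal. A simplification in the plane is also one in the sphere, so the lower bounds hold in the plane for any choice of outer face. We do not improve the record of 15 crossings for the smallest counterexample, and we do not determine the best linear constant for $\rho$.

### Method

Section 2 turns the box argument of Hagge and Yazinski [4], extended to decreasing 2-moves in [7], into a lemma about closed walks in graphs. Gauss diagrams were used for related purposes in [3, 4].

The main new ingredient is a two-strand tangle, the *lock*, with 13 slots for smaller tangles. Unless an increasing 2-move interferes, there is a slot in which all crossings between the two strands must be removed by 2-moves. Every slot contains one piece of each strand of the lock, so locks can be nested. After $d$ levels of nesting, at most a fraction $(12/13)^d$ of the crossings between the two strands can be removed by 1-moves.

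## 2. Pinned walks

### Gauss diagrams

The *Gauss diagram* of a curve consists of its parameter circle $Z$ and, for each crossing, a chord joining the two preimages. A *gap* is a closed arc of $Z$ between consecutive chord endpoints. The moves act as follows.

* A 1-move inserts or deletes a chord whose endpoints are consecutive.
* A decreasing 2-move deletes two chords.
* An increasing 2-move inserts a pair of consecutive endpoints at each of two points $s,t\in Z$, and two chords joining one pair to the other.
* A 3-move involves three chords and three disjoint gaps. For each two of these chords, one of the gaps joins an endpoint of one to an endpoint of the other. The move exchanges the two endpoints of each of the three gaps.

We use nothing else about the moves. Each chord, and so each crossing, keeps its identity until it is deleted.

### Labellings

Let $G$ be a finite graph with edges of length 1. A *closed walk* is a map $w:S\to G$, where $S=\mathbb R/N\mathbb Z$, that traverses one edge at unit speed on each interval $[i,i+1]$.

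A *fold* is an integer point $a\in S$ at which $w$ arrives and leaves along the same edge. We call this edge the *edge of the fold*. A *segment* is a closed arc of $S$ between consecutive folds.

**Definition.** A *pinned walk* is a closed walk with a nonempty set of folds, partitioned into pairs called *pins*, such that:

* **(P1)** if $\{a,b\}$ is a pin, then $w(a)=w(b)$, and the edges of the folds $a$ and $b$ are different;
* **(P2)** the union of the images of any three segments contains no cycle of $G$.

On a segment, $w$ is a path without backtracking in a tree, so it is injective there.

A *labelling* of a Gauss diagram is a continuous, weakly monotone, degree-one map $\lambda:Z\to S$ such that
$$w(\lambda(e))=w(\lambda(e'))\quad\text{for every chord with endpoints } e,e'. \tag{2}$$
To specify a labelling, it suffices to give the endpoints labels that satisfy (2) and are in weak cyclic order, and then to interpolate.

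A chord *holds* the pin $\{a,b\}$ if its endpoints have labels $a$ and $b$.

**Lemma 4.** Suppose a Gauss diagram has a labelling by a pinned walk in which every pin is held by some chord. Apply a 1-move or a 3-move. Then no chord that holds a pin is deleted, and the new diagram has a labelling in which all such chords keep their labels.

*Proof.* Every fold is the label of an endpoint. By monotonicity, the image of a gap is therefore an arc, possibly a point, with no fold in its interior. Thus *the image of every gap lies in a segment*.

For an increasing 1-move at $s\in Z$, give both new endpoints the label $\lambda(s)$.

For a decreasing 1-move, the endpoints $e,e'$ of the deleted chord bound a gap. Since $w$ is injective on segments, (2) gives $\lambda(e)=\lambda(e')$. So this chord holds no pin. Keep all other labels.

For a 3-move, let $I_1,I_2,I_3$ be the three gaps, and put $J_i=\lambda(I_i)$. By (2), each of the three chords determines a point of $G$. The three paths $w|_{J_i}$ join these three points in pairs. By (P2) the paths lie in one tree, and they are injective, so they are the geodesics of that tree.

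The three sides of a geodesic triangle in a tree have a common point $o$. Let $c_i$ be the unique point of $J_i$ with $w(c_i)=o$. Relabel both endpoints of $I_i$ by $c_i$. This preserves the weak cyclic order and condition (2). The two endpoints of each $I_i$ now have equal labels, so exchanging them gives a labelling of the new diagram.

It remains to check that any of the three chords that held a pin $\{a,b\}$ has kept its labels. Say that $a$ is an end of $J_1$ and $b$ is an end of $J_2$. The arc from $a$ to $c_1$ in $J_1$ and the arc from $b$ to $c_2$ in $J_2$ both map to the geodesic from $w(a)=w(b)$ to $o$. If $o\ne w(a)$, this geodesic starts along the edge of the fold $a$ and also along the edge of the fold $b$. This contradicts (P1). Hence $o=w(a)$, and so $c_1=a$ and $c_2=b$. ∎

## 3. Locks

A *tangle* will mean a disc containing two oriented, generically immersed arcs $\alpha,\beta$, whose ends lie on the boundary in the cyclic order
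$$\text{start of }\alpha,\quad \text{start of }\beta,\quad \text{end of }\beta,\quad \text{end of }\alpha,$$
read in either direction. A crossing between $\alpha$ and $\beta$ is called *mixed*.

A curve *contains* a tangle if its intersection with some disc is homeomorphic to that tangle, respecting the orientations of the strands. We write $|T|$ for the total number of crossings of a tangle $T$.

### The construction

View the cylinder $(\mathbb R/14\mathbb Z)\times\mathbb R$ as a sphere with two points removed. Put $P_j=(j,0)$ for $j\in\mathbb Z/14$. Define two oriented closed curves made of semicircles with diameters on the horizontal axis.

* For each **odd** $i$, the curve $\alpha$ follows the upper semicircle from $P_i$ to $P_{i+3}$, and then the lower semicircle back to $P_{i+2}$.
* For each **even** $i$, the curve $\beta$ follows the lower semicircle from $P_i$ to $P_{i+3}$, and then the upper semicircle back to $P_{i+2}$.

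Two semicircles on the same side of the axis cross exactly when their endpoints strictly interlace. So the semicircles of diameter 1 cross nothing, and $\Lambda=\alpha\cup\beta$ has just the following singular points.

* There are 14 crossings $Q_j$, where $Q_j$ has first coordinate $j+\frac12$. This is a self-crossing of $\alpha$ for odd $j$, and of $\beta$ for even $j$.
* There are 14 tangencies of $\alpha$ with $\beta$, at the points $P_j$.

For even $j$, both curves move downwards at $P_j$. There the first coordinate has a local maximum on $\alpha$ and a local minimum on $\beta$. For odd $j$, both curves move upwards, with a local minimum on $\alpha$ and a local maximum on $\beta$.

Thus a small disc $B_j$ about $P_j$ meets $\Lambda$ in two arcs that run side by side in the same direction.

**Definition.** Let $T_1,\dots,T_{13}$ be tangles, each with at least one mixed crossing. Remove the interior of $B_0$ from the sphere. For $1\le j\le13$, replace the contents of $B_j$ by $T_j$, matching the strands and their orientations. The result is a tangle, the *lock* $L(T_1,\dots,T_{13})$. The tangles $T_j$ are its *slots*.

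The points $Q_j$ are self-crossings. Hence:
$$\text{the mixed crossings of a lock are exactly the mixed crossings of its slots.}\tag{3}$$

Cut the two curves of $\Lambda$ at $P_0$, and parametrize them so that the first coordinate has unit speed. Their first coordinates are then the following walks in the 14-cycle $\mathbb R/14\mathbb Z$:
$$
\begin{aligned}
\alpha:&\quad 0\searrow-1\nearrow2\searrow1\nearrow4\searrow3\nearrow\cdots\nearrow12\searrow11\nearrow14,\\
\beta:&\quad 0\nearrow3\searrow2\nearrow5\searrow4\nearrow\cdots\searrow12\nearrow15\searrow14.
\end{aligned}\tag{4}
$$
Each walk has 13 interior folds, one over each nonzero vertex $j$. Call them $a_j$ and $b_j$ respectively. One of $a_j,b_j$ has edge $[j-1,j]$, and the other has edge $[j,j+1]$.

### What a lock forces

**Proposition 5.** Let a curve $C$ contain a family of pairwise disjoint locks. Consider a simplification of $C$ with $p$ increasing 2-moves. Then all but at most $2p$ of the locks have a slot whose mixed crossings are all removed by 2-moves.

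*Proof.* **Step 1: a pinned walk for each nonempty subfamily $A$.**

Let $G_A$ be a wedge of 14-cycles $G_v$, one for each lock $v\in A$, joined at their vertices $0$. Call the common vertex $u$.

For each $v\in A$, take copies $\alpha_v,\beta_v$ of the walks (4) in $G_v$. They begin and end at $u$. Concatenate all of them in the cyclic order in which $C$ traverses the corresponding strands. This gives a closed walk $w_A:S_A\to G_A$. Call the points of concatenation *junctions*.

No junction is a fold. Indeed, walks belonging to different locks use different cycles. If $\beta_v$ follows $\alpha_v$, the walk is increasing on both sides of the junction. If $\alpha_v$ follows $\beta_v$, it is decreasing on both sides.

So the folds are exactly the points $a_{v,j}$ and $b_{v,j}$. Take the pairs $\{a_{v,j},b_{v,j}\}$ as pins. Then (P1) holds.

The folds cut $\alpha_v$ into pieces of lengths $1,3,\dots,1,3$, and $\beta_v$ into pieces of lengths $3,1,\dots,3,1$. A segment is either a single piece or the union of the two pieces at a junction. Therefore each segment uses at most 3 edges of a given cycle $G_v$, with at most one exception: if $\beta_v$ immediately follows $\alpha_v$, the segment through that junction uses 6.

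So three segments use at most $6+3+3=12$ of the 14 edges of $G_v$. The $G_v$ are the only cycles of $G_A$, so (P2) holds.

**Step 2: discarding locks.**

Let $\varnothing\ne A'\subset A$. For each $v\in A\setminus A'$, collapse the parameter intervals of $\alpha_v$ and $\beta_v$ to points, and collapse $G_v$ to $u$. The resulting maps $S_A\to S_{A'}$ and $G_A\to G_{A'}$ commute with the walks. Hence a labelling by $w_A$ induces a labelling by $w_{A'}$. Chords that held pins of locks in $A'$ still hold them.

**Step 3: the initial labelling.**

Let $A$ be the whole family. Label the chord endpoints of $C$ as follows.

* An endpoint outside all the locks gets the junction corresponding to the outside arc on which it lies.
* An endpoint in slot $j$ of lock $v$ gets $a_{v,j}$ or $b_{v,j}$, according to its strand.
* An endpoint of a crossing $Q_j$ of lock $v$ gets its own parameter value in $\alpha_v$ or $\beta_v$.

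These labels are in weak cyclic order. They satisfy (2), with common image $u$, $j\in G_v$ and $j+\frac12\in G_v$ in the three cases. Every mixed crossing of slot $j$ of lock $v$ holds the pin $\{a_{v,j},b_{v,j}\}$.

**Step 4: following the simplification.**

We maintain a shrinking family $A$ and, while $A$ is nonempty, a labelling of the current diagram by $w_A$. We require the following for every slot of every lock in $A$:

> None of its original mixed crossings has been removed by a 1-move. At least one of them survives, and all the survivors hold the pin of that slot.

This is true initially. Lemma 4 preserves it under 1-moves and 3-moves, with $A$ unchanged.

At a decreasing 2-move, delete the two chords. If a slot of a lock in $A$ loses its last original mixed crossing, discard that lock using Step 2. Such a lock satisfies the conclusion of the proposition.

At an increasing 2-move at $s,t\in Z$, discard every lock $v$ for which $\lambda(s)$ or $\lambda(t)$ is interior to the parameter interval of $\alpha_v$ or $\beta_v$. At most two locks are discarded. If any locks remain, the induced labelling sends both $s$ and $t$ to junctions. Give the new endpoints these labels. All junctions map to $u$, so (2) holds.

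At the end there are no crossings, so every lock has been discarded. At most $2p$ were discarded at increasing 2-moves. All the others satisfy the conclusion. ∎

## 4. Nested locks

Let $m\ge1$. Let $T_{0,m}$ be the twist of two parallel strands with $2m$ crossings, and define
$$T_{d+1,m}=L(T_{d,m},\dots,T_{d,m}).$$
By (3), $T_{d,m}$ has $2m\cdot13^d$ mixed crossings. Each lock contributes 14 further crossings, so
$$|T_{d,m}|=2m\cdot13^d+\tfrac76(13^d-1). \tag{5}$$

**Proposition 6.** Suppose a curve contains $k$ disjoint copies of $T_{d,m}$. If a simplification has $p$ increasing and $q$ decreasing 2-moves, then
$$q\ge m\,(13^d-12^d)\,(k-2dp).$$

*Proof.* Call a lock *exceptional* if it has no slot whose mixed crossings are all removed by 2-moves. The locks at any one of the $d$ levels of nesting are pairwise disjoint. Applying Proposition 5 to each level separately shows that there are at most $2dp$ exceptional locks. So at least $k-2dp$ of the copies contain none.

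Fix such a copy. We claim that, for each tangle $T_{h,m}$ used in its construction, at most $2m\cdot12^h$ of the mixed crossings are removed by 1-moves. This is clear for $h=0$. For $h>0$, the tangle is a lock that is not exceptional. By (3), its mixed crossings that are removed by 1-moves are mixed crossings of at most 12 of its slots. The claim follows by induction.

Hence at least $2m(13^d-12^d)$ crossings of this copy are removed by 2-moves. Each decreasing 2-move removes two crossings. Summing over the copies gives the inequality. ∎

### Inserting tangles into prime curves

For a tangle $T$, let $T^+$ be $T$ followed by one extra crossing of its two strands. The strands of $T^+$ join opposite boundary points, as at a single crossing. We may therefore replace any crossing of a curve by $T^+$, matching orientations. The result is again a single curve. It contains $T$ and has $|T|$ more crossings. We call this *inserting* $T$.

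To *splice* two loopless 4-regular graphs, delete a vertex from each and join the two sets of four loose ends by a bijection.

**Lemma 7.**

(a) A splice of two 4-edge-connected graphs is 4-edge-connected.

(b) Inserting $T_{d,m}$ into a prime curve with at least three crossings gives a prime curve.

(c) Prime curves with $n$ crossings exist for every $n\ge3$.

*Proof.* (a) Let $V_1,V_2$ be the sets of remaining vertices of the two graphs. Partition $V_1\cup V_2$ into nonempty sets $X,Y$.

If some $V_i$ lies on one side, contracting it shows that the cut is a cut of the other graph. So it has at least four edges.

Otherwise, both $X\cap V_i$ and $Y\cap V_i$ are nonempty for each $i$. One of these two sets receives at most two of the four edges from the deleted vertex. By 4-edge-connectivity, at least two edges join $X\cap V_i$ to $Y\cap V_i$. Adding over $i=1,2$ gives at least four edges.

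(b) Regard $\Lambda$ as a 4-regular graph with vertices $P_j$ and $Q_j$. Its edges are partitioned into 16 cycles: the 14 triangles $Q_jP_jP_{j+1}$, and two 7-cycles formed by the edges $Q_jQ_{j+2}$.

A cut meets each cycle in an even number of edges. So a cut with fewer than four edges lies within one of these cycles. But deleting the edges of any one of them leaves $\Lambda$ connected. Hence $\Lambda$ is 4-edge-connected.

Let $\widehat T$ be the graph obtained from a tangle $T$ by joining its four ends to one new vertex. Then $\widehat T_{0,m}$ is a cycle with doubled edges, which is 4-edge-connected. The graph $\widehat T_{d+1,m}$ is obtained by splicing copies of $\widehat T_{d,m}$ into $\Lambda$ at $P_1,\dots,P_{13}$. By (a) and induction, every $\widehat T_{d,m}$ is 4-edge-connected.

Inserting $T$ amounts to splicing in a doubled triangle and then splicing in $\widehat T$. So (b) follows from (a).

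(c) Removing a small disc about a crossing of a curve leaves two arcs, each joining adjacent boundary points. Two such complementary discs can be glued, after a suitable rotation, so that the four arcs form a single curve. The underlying graph is a splice.

The trefoil shadow is prime, and splicing with it adds one crossing. Now use (a) and induction. ∎

### Proof of Theorem 1

By Lemma 7(c), we may assume $n>8n^\theta$, since otherwise the bound is not positive.

Put $R=169/12$, so that $R^\theta=13$ and $R^{\theta-1}=12/13$. Choose $d$ with $R^d\le n<R^{d+1}$. Then
$$13^d\le n^\theta,\qquad n\left(\tfrac{12}{13}\right)^d=n\,(R^d)^{\theta-1}\le n\,(n/R)^{\theta-1}=\tfrac{13}{12}\,n^\theta .$$
Let $m=\lfloor n/(2\cdot13^d)\rfloor-2$. Then $m\ge1$ and
$$\frac n2-3\cdot13^d\le m\cdot13^d\le\frac n2-2\cdot13^d .$$
By (5), $n-|T_{d,m}|\ge3$. Insert $T_{d,m}$ into a prime curve with $n-|T_{d,m}|$ crossings. By Lemma 7, the result $C$ is a prime curve with $n$ crossings. Proposition 6, with $k=1$ and $p=0$, gives
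$$\mathrm{RII}(C)\ge m\cdot13^d-m\cdot13^d\left(\tfrac{12}{13}\right)^d\ge\frac n2-3n^\theta-\frac{13}{24}\,n^\theta\ge\frac n2-4n^\theta .$$
The matching upper bound is (1). ∎

Two levels of nesting already exceed the ratio $1/16$. Inserting $T_{2,4}$ into the trefoil shadow gives a prime curve with 1551 crossings and $\mathrm{RII}\ge100$.

### Proof of Theorem 2

We may assume $\varepsilon<\frac12$. By (5), we can fix $d,m\ge1$ so large that, with $t=|T_{d,m}|$ and $M=m(13^d-12^d)$,
$$\frac{M}{t+1}\ge\frac12-\frac\varepsilon3 .$$
Put $\delta=\varepsilon/(6dM)$ and $k=\lfloor n/(t+1)\rfloor$.

For large $n$ we have $n-kt\ge k\ge3$. Take a prime curve with $n-kt$ crossings, and insert $T_{d,m}$ at $k$ of them. The result is prime and has $n$ crossings. If $p\le\delta n$, Proposition 6 gives
$$q\ge M(k-2d\delta n)\ge\left(\frac12-\frac{2\varepsilon}3\right)n-M .$$
This is at least $(\frac12-\varepsilon)n$ for large $n$. ∎

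## 5. Almost all curves

We need to know that a random curve contains linearly many disjoint locks. This is a pattern theorem in the sense of Kesten. Chapman [1] established such theorems for knot diagrams. We include the standard counting argument, in the exact form needed here.

Work either in the class of all curves or in the class of prime curves. Let $A_n$ be the number of curves in the class with $n$ crossings.

**Lemma 8.** There is $\mu\in[1,\infty)$ such that $A_n=\mu^n e^{o(n)}$.

*Proof.* We have $A_n\ge1$ for $n\ge3$. Also $A_n$ grows at most exponentially, since the number of planar maps does [9].

Given curves in the class with $r+2$ and $s+2$ crossings, where $r,s\ge1$, splice them as in the proof of Lemma 7(c) and orient the result. This gives a curve in the class with $r+s+2$ crossings.

The two original curves are determined, up to their orientations, by the result together with the gluing circle. That circle meets the curve in four points. Since all faces are discs, there are $O((r+s)^4)$ possibilities for it up to isotopy. Hence, for some constant $K_0\ge1$,
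$$A_{r+2}A_{s+2}\le K_0\,(r+s)^4A_{r+s+2}.$$

Hammersley's extension of Fekete's lemma [5] states the following. If $x_{r+s}\le x_r+x_s+g(r+s)$, where $g$ is nonnegative and nondecreasing and $\sum g(r)/r^2<\infty$, then $x_r/r$ converges in $[-\infty,\infty)$. Apply this to $x_r=-\log A_{r+2}$ and $g(r)=\log (K_0r^4)$. The limit is finite and nonpositive by the first paragraph. ∎

### Proof of Theorem 3

The tangle $T_{1,1}$ has 40 crossings, so $U=T_{1,1}^+$ has 41.

If a disc meets a curve in a copy of $U$, call the subgraph formed by the crossings and complete edges inside the disc an *occurrence*. An occurrence is connected and has 41 vertices. It determines its disc up to isotopy, as a regular neighbourhood with the inner faces filled in. In particular, vertex-disjoint occurrences lie in disjoint discs.

In a 4-regular graph, only boundedly many connected subgraphs with 41 vertices contain a given vertex. So there is an absolute integer $K$ such that each occurrence meets at most $K$ occurrences, itself included.

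Fix $\eta\in(0,1)$ and put $k=\lfloor\eta n\rfloor$. Let $\mathcal B_n$ be the set of $n$-crossing curves in the class that do not have $k$ pairwise disjoint occurrences.

Given $C\in\mathcal B_n$ and a set $X$ of $k$ crossings of $C$, insert $T_{1,1}$ at each crossing in $X$. The resulting curve $C'$ is in the class and has $n+40k$ crossings.

In any disjoint family of occurrences in $C'$, at most $41k$ members meet the inserted copies of $U$. The others are occurrences in $C$, so there are fewer than $k$ of them. Every occurrence meets some member of a maximal disjoint family. Therefore $C'$ has at most $42Kk$ occurrences in total.

The pair $(C,X)$ can be recovered, up to isomorphism, from $C'$ and the set of inserted occurrences, by contracting their discs to crossings. A curve with $n$ crossings has at most $2n$ combinatorial automorphisms preserving the orientations of the curve and the sphere. Hence
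$$|\mathcal B_n|\binom nk\le 2n\,A_{n+40k}\,2^{42Kk}.$$
Since $\binom nk\ge(n/k)^k\ge\eta^{-k}$, Lemma 8 gives
$$\frac{|\mathcal B_n|}{A_n}\le e^{o(n)}\left(\eta\,\mu^{40}\,2^{42K}\right)^k .$$
Choose $\eta$ so that the quantity in parentheses is less than 1. Then $|\mathcal B_n|/A_n$ is exponentially small in $n$.

Every curve outside $\mathcal B_n$ contains $k$ disjoint copies of $T_{1,1}$. By Proposition 6, each of its simplifications satisfies $q\ge k-2p$. So
$$p+q\ge \frac k2=\frac{\lfloor\eta n\rfloor}2 .$$
The theorem follows for a sufficiently small $c>0$. ∎
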